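\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\Sph{\mathbb S}
\newcommand\cC{\mathcal C}
\newcommand\cZ{\mathcal Z}
\newcommand\cO{\mathcal O}
\newcommand\eps{\varepsilon}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\im{Im}

\begin{document}

\title{Seshadri functions on abelian surfaces\\ of higher Picard number}
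\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand\thefootnote{}
\footnotetext{\emph{Keywords:} abelian surface, Seshadri function, Cantor set, Sierpi\'nski carpet.}
\footnotetext{\emph{Mathematics Subject Classification:} 14C20, 14K12, 28A80, 30F40.}}

\begin{abstract}
Bauer and Schmidt found that the Seshadri function resembles the Cantor function on certain abelian surfaces of Picard number two. We show that for Picard number $\rho\ge3$ fractal behavior is the rule, with exactly four exceptional N\'eron--Severi lattices. On all other surfaces the function fails to be piecewise linear along a set of rays of Hausdorff dimension strictly between $\rho-2$ and $\rho-1$, which cuts almost every line in a Cantor set. We also determine all abelian surfaces whose Seshadri function is broken linear on every line. For $\rho=3$ their linear pieces are the holes of a Sierpi\'nski carpet. The results extend to every characteristic, with one more exception in characteristic two.
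\end{abstract}

\section*{Introduction}

This paper is concerned with the way in which Seshadri constants on an abelian surface $A$ vary with the line bundle. The \emph{Seshadri constant} of an ample class $L\in\NS_\R(A)$ is
$$
\eps(L)=\inf\Big\{\frac{L\cdot C}{\mult_0C}\ \Big|\ C\text{ irreducible curve through }0\Big\}\le\sqrt{L^2}.
$$
When the Picard number $\rho$ is one, it was computed by Bauer \cite{Ba}. We assume from now on that $\rho\ge2$. By homogeneity we may restrict the \emph{Seshadri function} $\eps$ to a cross-section $\Omega$ of the ample cone, which we take to be an open ellipsoid of dimension $\rho-1$. By a \emph{line} we mean an open chord of $\Omega$.

Bauer and Schmidt \cite{BS} call a continuous function on an open interval \emph{broken linear} if its maximal open intervals of linearity fill a dense proper subset and no two of them share an endpoint. Their main theorem says that $\eps$ is broken linear if $A$ is principally polarized and $\End(A)=\Z[\sqrt e]$ for a non-square $e>0$. They prove the same for $\End(A)=\Z[\frac12+\frac12\sqrt e]$ when $e$ has a prime factor congruent to $5$ or $7$ modulo $8$ \cite[Thm.~3.7]{BS}. These surfaces have $\rho=2$, so that $\Omega$ is a single line.

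Schmidt \cite{Sch3} subsequently gave an algorithm for the individual values $\eps(L)$ on any abelian surface. He also showed that for $\rho\ge3$ finitely many linear pieces never suffice. This leaves open whether the pieces merely accumulate at the boundary of $\Omega$, as they do on the self-products of elliptic curves studied by Bauer and Schulz \cite{BSchulz}, or whether the behavior found in \cite{BS} recurs inside $\Omega$. We answer this question for every surface with $\rho\ge3$.

Say that $\eps$ is \emph{piecewise linear at $L$} if near $L$ it is the minimum of finitely many linear functions, and put
$$
Z=\{L\in\Omega\mid \eps\text{ is not piecewise linear at }L\},\qquad
M=\{L\in\Omega\mid\eps(L)=\sqrt{L^2}\}.
$$

\begin{definition}
An abelian surface is \emph{exceptional} if it is a product of elliptic curves of one of the following four types:
\begin{itemize}
\item $F\times F$, where $\End(F)$ is $\Z$, $\Z[i]$ or $\Z[\frac12+\frac12\sqrt{-3}]$;
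\item $F\times F'$, where the group $\Hom(F,F')$ is generated by one isogeny of degree two.
\end{itemize}
\end{definition}

\begin{introtheorem}\label{thm:main}
Let $A$ be an abelian surface with $\rho\ge3$.
\begin{itemize}
\item[\rm(a)] If $A$ is exceptional, then $\eps(L)$ is the least $L$-degree of an elliptic curve for every ample $L$, and $Z$ is empty.
\item[\rm(b)] Otherwise $Z$ is non-empty, and all its non-empty open subsets have the same Hausdorff dimension $\delta$, where
$$\rho-2<\delta<\rho-1.$$
\end{itemize}
In both cases $Z$ is the set of non-isolated points of $M$.
\end{introtheorem}

Thus nothing lies between the two extremes: as soon as linear pieces accumulate at one ample class, they accumulate along a set of larger dimension than a hypersurface. Part (a) is essentially known. The exceptional surfaces arise in the work of Bauer, Grimm, Schmidt and Schulz on products of elliptic curves with integral Seshadri constants \cite{BSchulz,BGS,Sch1,Sch2}. The new assertion is (b).

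Cantor sets reappear when $\eps$ is restricted to lines.

\begin{introtheorem}\label{thm:lines}
Let $A$ be an abelian surface with $\rho\ge2$.
\begin{itemize}
\item[\rm(a)] For every line $\ell$, the set $M\cap\ell$ is nowhere dense in $\ell$.
\item[\rm(b)] Suppose that $\rho\ge3$ and that $A$ is not exceptional. For almost every line $\ell$, the restriction $\eps|_\ell$ fails to be piecewise linear precisely at the points of $M\cap\ell$, and the closure of $M\cap\ell$ is a Cantor set of Hausdorff dimension $\delta-\rho+2\in(0,1)$.
\end{itemize}
\end{introtheorem}

Our third result gives the exact range of validity of the theorem of Bauer and Schmidt, with no assumption on polarizations or endomorphisms. An irreducible curve $C$ through $0$ is called \emph{submaximal} for $L$ if $L\cdot C/\mult_0C<\sqrt{L^2}$.

\begin{introtheorem}\label{thm:broken}
For an abelian surface $A$ with $\rho\ge2$ the following are equivalent:
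\begin{itemize}
\item[\rm(i)] The Seshadri function is broken linear on every line.
\item[\rm(ii)] $A$ is simple, and no ample line bundle has two submaximal curves.
\item[\rm(iii)] $A$ is simple, and at least one of the following conditions holds:
\begin{itemize}
\item[\rm(C1)] Every $B\in\NS(A)$ with $4\mid B^2$ has even intersection number with all classes.
\item[\rm(C2)] For some odd prime $p$, no $B\in\NS(A)$ satisfies $B^2\equiv-1\pmod p$.
\end{itemize}
\end{itemize}
If they hold and $\rho=3$, then the closure of $Z$ in $\overline\Omega$ is a Sierpi\'nski carpet, and $\eps$ is linear on each of its holes.
\end{introtheorem}

\begin{introcorollary}\label{cor}
\begin{itemize}
\item[\rm(a)] If $\End(A)$ is a maximal order in an indefinite quaternion division algebra over $\Q$ of discriminant $D$, then $\eps$ is broken linear on every line if and only if $D$ is even.
\item[\rm(b)] Among principally polarized surfaces with $\End_\Q(A)$ a real quadratic field, those of \cite[Thm.~3.7]{BS} are the only ones on which $\eps$ is broken linear. All others carry a line bundle with two submaximal curves, as conjectured in \cite[Conj.~5.3]{BS}.
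\end{itemize}
\end{introcorollary}

Finally, the ground field plays almost no role.

\begin{introtheorem}\label{thm:char}
Theorems~\ref{thm:main}--\ref{thm:broken} hold over every algebraically closed field, provided that in characteristic two the self-product of the supersingular elliptic curve is also counted as exceptional.
\end{introtheorem}

Our starting point is the numerical description of submaximal curves in \cite{BGS,BS}. It implies that the nef cone of the blow-up of $A$ at the origin is a right-angled hyperbolic polyhedron, so that ideas from the theory of K3 surfaces apply. There, fractal ample cones were discovered by Baragar \cite{Bar}, and the relation with limit sets of geometrically finite groups was developed by Takatsu and Kikuta \cite{Tak,Kik1}. Kikuta \cite{Kik2} obtains Sierpi\'nski carpets in that setting, and Amerik, Soldatenkov and Verbitsky \cite{ASV} use homogeneous dynamics to study arcs in the boundary of ample cones.

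The polyhedron is constructed in Sect.~\ref{sec:roots}, and $Z$ is identified with a limit set in Sect.~\ref{sec:limit}. The classification in Sect.~\ref{sec:exceptional} completes the proof of Theorem~\ref{thm:main}. Sect.~\ref{sec:lines} contains the proof of Theorem~\ref{thm:lines}, and Sect.~\ref{sec:broken} those of Theorem~\ref{thm:broken} and Corollary~\ref{cor}. All surfaces are complex until Sect.~\ref{sec:char}, where Theorem~\ref{thm:char} is proved.

\section{Submaximal curves and roots}\label{sec:roots}

The lattice $N=\NS(A)$ is even of signature $(1,\rho-1)$. The ample cone is one half of $\{L^2>0\}$, and the primitive integral classes on its boundary are the classes of the elliptic curves through $0$. So $A$ is simple if and only if $N$ is anisotropic. We write $U$ for the even unimodular hyperbolic plane.

Let $Y$ be the blow-up of $A$ at $0$, with exceptional curve $E$, and put
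$$\Lambda=\NS(Y)=N\oplus\Z E.$$
Let $\cC\subset\Lambda_\R$ be the half of $\{x^2>0\}$ containing the ample classes. Its rays form a hyperbolic space $\HH$ of dimension $\rho$, and its boundary rays form the sphere at infinity $\Sph$. We use the same letter for a vector and its ray. The group $G$ of isometries of $\Lambda$ preserving $\cC$ acts discretely on $\HH$ with finite covolume.

A \emph{root} is a class $r\in\Lambda$ with $r^2=-1$. The reflection $x\mapsto x+2(x\cdot r)r$ in its \emph{mirror} $r^\perp$ belongs to $G$. The mirrors are locally finite in $\cC$ and cut it into \emph{chambers}, which $G$ permutes transitively. For a root $r=B-mE$ with $B\in N$ we have $B^2=m^2-1$, so $m$ is odd.

\begin{proposition}\label{prop:chamber}
The ample cone of $Y$ is a chamber.
\end{proposition}

\begin{proof}
We first show that every root $r=B-mE$ has a non-zero effective multiple. Changing the sign, we may assume that $B$ is nef. The claim is clear if $B=0$ or $m<0$. If $m=1$ and $B\ne0$, then $B$ is a positive multiple of an elliptic curve through $0$, so $r$ is effective. For $m\ge3$ we use the count of Bauer and Szemberg \cite{BSz}. Represent the ample class $B$ by a symmetric line bundle. The even sections of $2B$ form a space of dimension $B^2+2=m^2+1$, and vanishing to order $2m$ at $0$ imposes at most $1+3+\dots+(2m-1)=m^2$ conditions on them. Hence $2r$ is effective. It follows that the ample cone meets no mirror.

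On the other hand, the ample cone is cut out of $\cC$ by the irreducible curves of negative self-intersection. Such a curve is $E$ or has class $C-mE$, where $m=\mult_0C$ and $C^2<m^2$. If $C$ is elliptic, this class is a root. Otherwise $C$ is ample and submaximal for $\cO_A(C)$. By \cite[Prop.~1.3]{BS}, either $C^2-m^2=-1$, or $C^2-m^2=-4$ and both $C$ and $m$ are divisible by two. So the ample cone is cut out by mirrors.
\end{proof}

The orthogonal projection of the ample cone along a negative curve is an open piece of a wall of the chamber. So, by the proposition, the negative curves on $Y$ correspond to the walls, and each is a positive multiple of a root. We call these roots \emph{simple}. Apart from $E$, they correspond to the curves on $A$ that are submaximal for some ample class, and the curve belonging to $B-mE$ is elliptic exactly when $m=1$. Distinct simple roots satisfy $r\cdot r'\ge0$.

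Let $\Pi\subset\HH$ and $K\subset\Sph$ be the sets of nef rays, and let $\Gamma\subset G$ be the stabilizer of $\Pi$. Then $K$ is the complement of the open round caps
$$D_r=\{\xi\in\Sph\mid\xi\cdot r<0\},\qquad r\text{ simple}.$$
The map
$$j:\Omega\to\Sph,\qquad L\mapsto L-\sqrt{L^2}\,E$$
is a diffeomorphism onto the hemisphere $\Sph\setminus\overline{D_E}$, and it extends to a homeomorphism of the closures. We have $M=j^{-1}(K)$. For simple $r\ne E$, the convex set $j^{-1}(D_r)$ consists of the classes for which the curve belonging to $r$ is submaximal.

\begin{lemma}\label{lem:roots}
\begin{itemize}
\item[\rm(i)] Two distinct mirrors meet in $\HH$ if and only if their roots are orthogonal. In particular, $E^\perp$ meets no other mirror, and $\Gamma$ contains the group $G_N$ of isometries of $N$ that preserve the ample cone.
\item[\rm(ii)] For every root $r$ we have $r^\perp\otimes\Q\simeq N\otimes\Q$.
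\item[\rm(iii)] The caps of distinct simple roots $r,r'$ overlap if $r\cdot r'=0$, are externally tangent at $r+r'$ if $r\cdot r'=1$, and have disjoint closures if $r\cdot r'\ge2$.
\item[\rm(iv)] If $r$ is simple, then every rational point of $\Sph\cap r^\perp$ can be moved into $K$ by reflections in roots orthogonal to $r$.
\end{itemize}
\end{lemma}

\begin{proof}
The mirrors meet if and only if $|r\cdot r'|<1$, and $N$ contains no root. This gives (i). Part (ii) is Witt's cancellation theorem. For (iii), note that $r+r'$ is a non-zero vector in $\partial\cC$ if $r\cdot r'=1$, and lies in $\cC$ if $r\cdot r'\ge2$.

For (iv), choose an integral class $x\in\Pi\cap r^\perp$ on no other mirror. Among the images of the given integral vector under the group generated by these reflections, choose $f$ with $f\cdot x$ minimal. The ray from $x$ to $f$ lies in $r^\perp$. If it crossed the mirror of a root $u$, then $u\cdot r=0$ by (i), and reflection in $u$ would decrease $f\cdot x$. So the ray stays in $\Pi$.
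\end{proof}

Let now $f\in\Lambda$ be primitive, isotropic and nef. We place $f$ at infinity in the model $\HH=\R^{\rho-1}\times\R_{>0}$. The stabilizer $G_f$ acts on $\R^{\rho-1}$ as a crystallographic group, and the mirrors through $f$ define a locally finite arrangement of affine hyperplanes there.

\begin{lemma}\label{lem:cusp}
This arrangement has a closed chamber $P_f$ such that $\Pi\subset P_f\times\R_{>0}$, with equality above a certain height. The stabilizer $\Gamma_f$ acts cocompactly on $P_f$. If $\Gamma_f$ is finite, then the lattice $f^\perp/\Z f$ is unimodular.
\end{lemma}

\begin{proof}
The projection of $f$ to a mirror $r^\perp$ has square $(f\cdot r)^2$. Hence $x\cdot f\ge|f\cdot r|$ for all $x\in\cC\cap r^\perp$ with $x^2=1$. So the horoball $x\cdot f<1$ meets only mirrors through $f$, which proves the first claim.

It follows that $\Gamma_f$ is the stabilizer of $P_f$ in $G_f$. Take a compact set $Q$ with $G_fQ=\R^{\rho-1}$. Only finitely many translates $g_1P_f,\dots,g_kP_f$ with $g_i\in G_f$ meet $Q$, and every $\Gamma_f$-orbit in $P_f$ meets $\bigcup g_i^{-1}Q$. If $\Gamma_f$ is finite, then $P_f$ is therefore compact, so the images of roots span $(f^\perp/\Z f)\otimes\Q$. In a negative definite lattice, non-proportional vectors of square $-1$ are orthogonal. Hence $f^\perp/\Z f\simeq\langle-1\rangle^{\rho-1}$.
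\end{proof}

\section{Local structure of the Seshadri function}\label{sec:limit}

In this section and the next, $\rho\ge3$. Let $K_\Gamma\subset K$ be the limit set of $\Gamma$. The subgroup $G_N$ has finite covolume in the hyperplane $\HH\cap E^\perp$, so its limit set is the sphere $\partial D_E$. In particular $\Gamma$ is non-elementary. Hence $K_\Gamma$ has no isolated points, and every $\Gamma$-orbit in it is dense.

A point $\xi\in\Sph$ is \emph{conical} for a discrete group if points tending to $\xi$ along a geodesic ray can be moved by the group into a fixed compact set. A parabolic fixed point is \emph{bounded} if its stabilizer acts cocompactly on the rest of the limit set. The group is \emph{geometrically finite} if all its limit points are of these two kinds \cite{Bow}. The following is the analogue of results on K3 surfaces in \cite{Tak,Kik1,Kik2}.

\begin{proposition}\label{prop:limit}
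The group $\Gamma$ is geometrically finite, and all irrational points of $K$ are conical for $\Gamma$. Every point of $K\setminus K_\Gamma$ is rational, is isolated in $K$, and has finite stabilizer in $\Gamma$. Moreover $Z=j^{-1}(K_\Gamma)$.
\end{proposition}

\begin{proof}
Let $\xi\in K$ be irrational. As $G$ has finite covolume and its parabolic fixed points are rational, $\xi$ is conical for $G$. So there are points $x_n\to\xi$ on a ray in $\Pi$, and $g_n\in G$, such that the $g_nx_n$ lie in a compact set. This set meets finitely many closed chambers, so we may assume that $g_n\Pi=g_1\Pi$ for all $n$. Then $g_1^{-1}g_n\in\Gamma$, and $\xi$ is conical for $\Gamma$.

Let $f\in K$ be rational. We have $K\setminus\{f\}\subset P_f$. If $\Gamma_f$ is infinite, then $f$ is a bounded parabolic point by Lemma~\ref{lem:cusp}. If $\Gamma_f$ is finite, then $P_f$ is compact, so $f$ is isolated in $K$ and does not belong to $K_\Gamma$.

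Over the ample cone of $A$, the nef cone of $Y$ consists of the classes $L-tE$ with $0\le t\le\eps(L)$. So $\eps$ is piecewise linear at $L$ if and only if the nef cone is polyhedral near $x=L-\eps(L)E$. This holds if $x\in\HH$, because the mirrors are locally finite. It also holds if $x=f\in K\setminus K_\Gamma$: by Lemma~\ref{lem:cusp}, the part of $\Pi$ above a large hemisphere is a pyramid with apex $f$ over a compact polytope. It fails if $x\in K_\Gamma$, because $x$ is then a limit of other points of $K$, all of which are extremal rays of the nef cone.
\end{proof}

We use two results on the critical exponent of a non-elementary discrete group of isometries of $\HH$. If the group is geometrically finite, then the exponent equals the Hausdorff dimension of the limit set \cite{Su}, \cite[Ch.~9]{Nic}, and this dimension is smaller than $\dim\Sph$ unless the limit set is all of $\Sph$ \cite{Tu}. Further, a subgroup with strictly smaller limit set, whose Poincar\'e series diverges at its own critical exponent, has strictly smaller critical exponent \cite[Prop.~2]{DOP}.

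\begin{proposition}\label{prop:dimension}
If $Z\ne\varnothing$, then all non-empty open subsets of $Z$ have the same Hausdorff dimension $\delta$, and $\rho-2<\delta<\rho-1$.
\end{proposition}

\begin{proof}
Let $\delta$ be the dimension of $K_\Gamma$. Finitely many translates of any non-empty open subset cover $K_\Gamma$, so all such subsets have dimension $\delta$. Since $K_\Gamma$ misses $D_E$, we have $\delta<\rho-1$. Being a lattice in hyperbolic $(\rho-1)$-space, $G_N$ has critical exponent $\rho-2$, and its Poincar\'e series diverges there. The assumption $Z\ne\varnothing$ means that $K_\Gamma\ne\partial D_E$. Hence $\delta>\rho-2$.
\end{proof}

\section{The exceptional surfaces}\label{sec:exceptional}

It remains to decide when $Z$ is empty. The main step is to show that a single non-elliptic submaximal curve forces the linear pieces to accumulate.

\begin{proposition}\label{prop:elliptic}
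If $Z=\varnothing$, then every submaximal curve is elliptic.
\end{proposition}

\begin{proof}
Suppose that $r=B-mE$ is a simple root with $m\ge3$. Then $r^\perp\cap E^\perp$ is negative definite, so $r^\perp$ does not meet $K_\Gamma=\partial D_E$. Prop.~\ref{prop:limit} and Lemma~\ref{lem:cusp} give:
\begin{equation}\label{eq:star}
\text{every }f\in K\cap r^\perp\text{ is rational, and }f^\perp/\Z f\text{ is unimodular}.
\end{equation}
Here $f$ is taken primitive, and orthogonal complements are formed in $\Lambda$.

\emph{Case 1: $N$ is anisotropic.} By \eqref{eq:star} and Lemma~\ref{lem:roots}(ii), the face $\Pi\cap r^\perp$ has no point at infinity. So it is a compact polytope of dimension $\rho-1\ge2$. Choose a two-dimensional face $\Phi$ of it. By Lemma~\ref{lem:roots}(i), $\Phi$ lies on the mirrors of $\rho-2$ pairwise orthogonal simple roots $r_1,\dots,r_{\rho-2}$. Its sides are cut out by simple roots $u_i$, indexed cyclically, which are orthogonal to $r_1,\dots,r_{\rho-2}$ and satisfy $u_i\cdot u_{i+1}=0$.

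We look for a short side, in the spirit of Nikulin's method of narrow parts \cite{Nik}. Take $x$ in the interior of $\Phi$, put $a_i=x\cdot u_i>0$, and choose $i$ with $a_i$ maximal. The vectors $u_{i-1},u_{i+1}$ span the orthogonal complement of $r_1,\dots,r_{\rho-2},u_i$, which has signature $(1,1)$. Hence $c=u_{i-1}\cdot u_{i+1}\ge2$. Expanding $x$ in the basis $u_{i-1},u_i,u_{i+1}$, we find
$$
0<x^2=-a_i^2+\frac{a_{i-1}^2+2c\,a_{i-1}a_{i+1}+a_{i+1}^2}{c^2-1}\le a_i^2\Big(\frac2{c-1}-1\Big).
$$
Therefore $c=2$, and our $\rho+1$ roots span a lattice $\langle3\rangle\oplus\langle-1\rangle^\rho$. Its determinant is square-free, so it equals $\Lambda$. For $\rho=3$ this is impossible, because the even lattice $N$ has odd rank and hence even determinant. For $\rho\ge4$ it is impossible because $N\otimes\Q\simeq\langle3\rangle\oplus\langle-1\rangle^{\rho-1}$ would be isotropic.

\emph{Case 2: $N$ is isotropic.} For a primitive isotropic $f\in\Lambda$, write $f\cdot\Lambda=d(f)\Z$. Then
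$$|\det\Lambda|=d(f)^2\,|\det(f^\perp/\Z f)|.$$
Take a primitive isotropic $F\in N$. The lattice $F^\perp/\Z F$ is the sum of $\Z E$ and an even definite lattice of rank $\rho-2$. As $0<\rho-2<8$, it is not unimodular. So there is a prime $p$ with $2v_p(d(F))<v_p(\det\Lambda)$.

We claim that $r^\perp\otimes\Z_p$ contains a primitive isotropic vector $f$ with
\begin{equation}\label{eq:padic}
v_p(d(f))\le v_p(d(F)).
\end{equation}
We have $(r\pm E)^2=\pm2(m\mp1)$, and the reflection in $r\pm E$,
$$x\mapsto x\mp\frac{x\cdot(r\pm E)}{m\mp1}\,(r\pm E),$$
maps $E^\perp$ to $r^\perp$. If one of these two reflections is $p$-integral, we take for $f$ the image of $F$. This works for odd $p$, since one of $m\mp1$ is then a unit. It also works if $p=2$ and $B\cdot N\subset2\Z$, since all numerators are then even and one of $m\mp1$ is twice a unit.

In the remaining case $p=2$, and $B\cdot B'$ is odd for some $B'\in N$. As $8\mid B^2$, Hensel's lemma shows that $B$ and $B'$ span a copy of $U\otimes\Z_2$. The complement of $r$ in $(U\otimes\Z_2)\oplus\Z_2E$ is unimodular, and it is isotropic by Witt's theorem. A primitive isotropic vector $f$ in it has $v_2(d(f))=0$. This proves the claim.

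The smooth quadric of isotropic lines in $r^\perp\otimes\Q$ has a rational point by Lemma~\ref{lem:roots}(ii), so its rational points are $p$-adically dense. Since \eqref{eq:padic} is an open condition, it holds for some primitive isotropic $f\in r^\perp\subset\Lambda$. By Lemma~\ref{lem:roots}(iv) we may assume that $f\in K$. But $p$ divides $\det(f^\perp/\Z f)$, contradicting \eqref{eq:star}.
\end{proof}

The \emph{covering radius} of a positive definite lattice $T$ is the largest distance of a point of $T_\R$ from $T$.

\begin{proposition}\label{prop:covering}
We have $Z=\varnothing$ if and only if $N\simeq U\oplus T(-1)$ for a positive definite even lattice $T$ of covering radius at most one. In this case $\eps(L)=\min_FL\cdot F$ for all ample $L$, where $F$ runs through the elliptic curves.
\end{proposition}

\begin{proof}
We begin with a formula. Suppose that $F,F'\in N$ are isotropic with $F\cdot F'=1$, and let $T(-1)$ be their orthogonal complement. The real classes $L$ with $L\cdot F=1$, and the integral isotropic classes among them, are
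$$
L=\tfrac12(L^2+|x|^2)F+F'+x\quad(x\in T_\R),\qquad F_v=\tfrac12|v|^2F+F'+v\quad(v\in T).
$$
They satisfy
\begin{equation}\label{eq:distance}
L\cdot F_v=\tfrac12\big(L^2+|x-v|^2\big).
\end{equation}

Assume that $Z=\varnothing$. Then $M$ is countable by Prop.~\ref{prop:limit}, so submaximal curves exist, and they are elliptic by Prop.~\ref{prop:elliptic}. Let $F$ be one of them. The ample classes with $L^2=L\cdot F=1$ form a horosphere of dimension $\rho-2\ge1$. For all but countably many of them there is an elliptic curve $F''$ through $0$ with $L\cdot F''<1$. Then $F''\ne F$, and the Hodge index theorem gives
$$2\,F\cdot F''\le(L\cdot F+L\cdot F'')^2<4,$$
so $F\cdot F''=1$. Taking one such curve as $F'$, we obtain a splitting as above, and every $F''$ is of the form $F_v$. By \eqref{eq:distance}, all but countably many $x\in T_\R$ have distance less than one from $T$.

Conversely, assume that $N\simeq U\oplus T(-1)$ with covering radius at most one, and let $L$ be an ample real class. Among the elliptic curves whose class lies in a copy of $U$ with complement isomorphic to $T(-1)$, choose $F$ with $L\cdot F$ minimal, and scale $L$ so that $L\cdot F=1$. Each $F_v$ is again such a curve, because the complement of $F$ and $F_v$ in $N$ is isomorphic to $(F^\perp\cap N)/\Z F\simeq T(-1)$. Choosing $v$ with $|x-v|\le1$, we get $1\le\frac12(L^2+1)$ from \eqref{eq:distance}. Hence $L\cdot F\le\sqrt{L^2}$.

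If $C$ were a non-elliptic submaximal curve, this inequality for $L=C$ would give $C\cdot F\le\sqrt{C^2}<\mult_0C$, which is absurd since $F$ passes through $0$. It follows that $\eps(L)=\min_FL\cdot F$ for all $L$. This minimum is locally finite, so $Z=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Props.~\ref{prop:limit} and \ref{prop:dimension}, we only have to identify the surfaces in Prop.~\ref{prop:covering}. A splitting $N=U\oplus T(-1)$ amounts to an isomorphism $A\simeq F\times F'$, and then $T\simeq\Hom(F,F')$ with $|\varphi|^2=2\deg\varphi$.

If $T$ has rank one, with a generator of degree $d$, then its covering radius is $\sqrt{d/2}$. So the condition is $d\le2$. If $T$ has rank two, then its covering radius is the circumradius of a non-obtuse triangle whose sides generate $T$. This is at most one exactly when the squared side lengths are $(2,2,2)$ or $(2,2,4)$: they are even and at most $4$, and a side of length $2$ must be a diameter. In these two cases $F\simeq F'$, and $\End(F)$ has six or four units, respectively.
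\end{proof}

\section{The Seshadri function on lines}\label{sec:lines}

On a line $\ell$ the function $\sqrt{L^2}$ is strictly concave. It cannot be touched from below by a linear function at an interior point, and it agrees with a linear function in at most two points. Thus:
\begin{equation}\label{eq:concave}
\begin{minipage}{0.85\textwidth}
$\eps|_\ell$ is not linear near any point of $M\cap\ell$, and it is not piecewise linear at any non-isolated point of $M\cap\ell$.
\end{minipage}
\end{equation}

For the first part of Theorem~\ref{thm:lines} we need Ratner's theorems in the following form. Let $G_0$ be a lattice in a connected Lie group $\mathbf G$, and let $V$ be a unipotent one-parameter subgroup. Then $\overline{G_0V}=G_0R$ for a closed connected subgroup $R\supset V$, which can be chosen in a countable family depending only on $G_0$ (see \cite[Thms.~A and B]{Ra2} and \cite[Thm.~1.1]{Ra1}).

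\begin{proof}[Proof of Theorem~\ref{thm:lines}(a)]
Suppose that $M$ contains a segment. Together with $E$ it spans a subspace $Q\subset\Lambda_\R$ of signature $(1,2)$, that is, a hyperbolic plane in $\HH$. The image of the segment under $j$ is an arc in $K$, and the convex hull of this arc is a half-plane contained in $\Pi$.

Put $\mathbf G=\SO(\Lambda_\R)^\circ$ and $G_0=G\cap\mathbf G$. For each interior point $\xi$ of the arc, choose a horodisc $H_\xi$ centered at $\xi$ inside the half-plane. Let $V_\xi\subset\SO(Q)^\circ\subset\mathbf G$ be the unipotent one-parameter group preserving $H_\xi$. Consider the set of all $g\in\mathbf G$ such that no mirror strictly separates two points of $gH_\xi$. This set is closed and contains $G_0V_\xi$. So it contains the group $R_\xi$ given by Ratner's theorem.

By countability, $R_\xi=R_\eta$ for some $\xi\ne\eta$. This group contains $\SO(Q)^\circ$, which is generated by $V_\xi$ and $V_\eta$. But the mirror $E^\perp$ cuts our plane in a geodesic, and some element of $\SO(Q)^\circ$ moves an interior point of $H_\xi$ onto that geodesic. This is a contradiction.
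\end{proof}

For the rest of this section, let $\rho\ge3$ and let $A$ be non-exceptional. The lines form a manifold, and null sets refer to its Lebesgue measure class.

\begin{lemma}\label{lem:slice}
For almost every line $\ell$, the set $M\cap\ell$ has Hausdorff dimension $\delta-\rho+2$.
\end{lemma}

\begin{proof}
The Hausdorff contents of the intersection of $\ell$ with a fixed compact set are upper semicontinuous in $\ell$. So $h(\ell)=\dim(M\cap\ell)$ is a Borel function, and it is invariant under $G_N$. The lines are the geodesics of the projective model $\Omega$ of hyperbolic space, in which $G_N$ has finite covolume. By Hopf's ergodicity theorem \cite[Ch.~8]{Nic}, $h$ is constant almost everywhere.

We have $\dim M=\delta$. The slicing inequality \cite[Thm.~7.7]{Ma} gives $h\le\delta-\rho+2$ almost everywhere. For $\rho-2<s<\delta$, the set $M$ has a compact subset of positive finite $s$-dimensional measure \cite[Thm.~8.13]{Ma}. By the theorem of Marstrand and Mattila \cite[Thm.~10.10]{Ma}, the lines meeting such a set in dimension $s-\rho+2$ have positive measure. Now let $s$ tend to $\delta$.
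\end{proof}

\begin{lemma}\label{lem:perfect}
For almost every line $\ell$, the set $M\cap\ell$ has no isolated point.
\end{lemma}

\begin{proof}
Let $\xi\in K$ be irrational. We first construct numbers $\lambda_n\to0$ and caps with boundary in $K$, whose radii are comparable to $\lambda_n$ and whose distances from $\xi$ are $O(\lambda_n)$. Use the ball model of $\HH$, with center $o$. Since $\xi$ is conical, there are $\gamma_n\in\Gamma$ and points $a\ne b$ in $\Sph$ such that $\gamma_n^{-1}\xi\to a$ and $q_n=\gamma_n^{-1}o\to b$. With $\lambda_n=1-|q_n|^2$ we have
$$
|\gamma_ny-\gamma_ny'|=\frac{\lambda_n\,|y-y'|}{|y-q_n|\,|y'-q_n|}\qquad(y,y'\in\Sph).
$$
The distinct $\Gamma$-translates of $D_E$ are disjoint, as no root is orthogonal to $E$. There are infinitely many of them, because their boundaries are dense in $K_\Gamma$ and $\delta>\rho-2$. So one of them, say $D$, does not have $b$ in its closure. By the formula, the caps $\gamma_nD$ are as required.

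Now let $O\subset\Omega$ be open, and let $X_O$ be the set of lines that meet $M\cap O$ in exactly one point $L$, with $j(L)$ irrational. Take $\ell\in X_O$ and apply the construction to $\xi=j(L)$. For large $n$, every line that meets $j^{-1}(\gamma_nD)$ meets its boundary in two points of $M\cap O$, and so does not belong to $X_O$. These lines include a ball in the space of lines, of radius comparable to $\lambda_n$ and at distance $O(\lambda_n)$ from $\ell$. Thus no point of $X_O$ is a density point, and $X_O$ is a null set by Lebesgue's density theorem.

Let $O$ run through a countable basis of the topology. As almost every line avoids the countably many $L$ with $j(L)$ rational, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}(b)]
For almost every $\ell$, the set $M\cap\ell$ has dimension $\delta-\rho+2>0$, is nowhere dense, and has no isolated point. So its closure is a Cantor set. The remaining assertion follows from \eqref{eq:concave} and $Z\subset M$.
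\end{proof}

\section{Broken linear Seshadri functions}\label{sec:broken}

We first decide when two curves can be submaximal for the same bundle.

\begin{proposition}\label{prop:two}
For any abelian surface with $\rho\ge2$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] Some ample line bundle has two submaximal curves.
\item[\rm(ii)] There are two orthogonal simple roots.
\item[\rm(iii)] There are two orthogonal roots.
\item[\rm(iv)] Both {\rm(C1)} and {\rm(C2)} fail.
\end{itemize}
\end{proposition}

\begin{proof}
The equivalence of (i) and (ii) follows from Lemma~\ref{lem:roots}(iii), since no root is orthogonal to $E$. If (iii) holds, then two mirrors meet at a point of $\HH$, which we may move into $\Pi$. The mirrors through this point are pairwise orthogonal, so all of them are walls of $\Pi$. Hence (ii) and (iii) are equivalent.

Let $r_i=B_i-m_iE$, $i=1,2$, be orthogonal roots. Then $8\mid B_1^2$, and $B_1\cdot B_2=m_1m_2$ is odd. So (C1) fails. For odd $p$, Witt cancellation over $\Z_p$ gives $N\otimes\Z_p\simeq r_1^\perp\otimes\Z_p$, and the latter contains $r_2$. So (C2) fails.

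Assume (iv). For odd $p$, Hensel's lemma gives a vector of square $-1$ in $N\otimes\Z_p$, and this vector is orthogonal to $E$. For $p=2$, classes $B,B'$ with $4\mid B^2$ and $B\cdot B'$ odd span a copy of $U\otimes\Z_2$. If $F,F'$ is its standard basis, then $F-E$ and $F'-E$ are orthogonal of square $-1$. Thus $\Lambda$ represents $\langle-1\rangle^2$ over every $\Z_p$, and also over $\R$. Therefore some lattice in its genus represents $\langle-1\rangle^2$ over $\Z$ \cite[102:5]{OM}.

The orthogonal summands $\langle-1\rangle^2$ at odd $p$ and $U$ at $p=2$ show that, for every $p$, all $p$-adic units are spinor norms of rotations of $\Lambda\otimes\Z_p$. Hence the genus consists of one spinor genus \cite[\S102]{OM}. Since $\Lambda$ is indefinite of rank at least three, it consists of one class by Eichler's theorem \cite[104:5]{OM}. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:broken}]
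Conditions (ii) and (iii) are equivalent by Prop.~\ref{prop:two}.

Assume (ii). Distinct simple roots are not orthogonal. Nor can they satisfy $r\cdot r'=1$, for then $r+r'$ would be an isotropic vector in $r^\perp$, contrary to Lemma~\ref{lem:roots}(ii). So the caps have disjoint closures. On any line $\ell$, the sets $j^{-1}(D_r)$ with $r\ne E$ therefore cut out intervals with disjoint compact closures in $\ell$, and $\eps$ is linear on each of them. Their complement $M\cap\ell$ is nowhere dense by Theorem~\ref{thm:lines}(a), and it contains their endpoints. By \eqref{eq:concave} they are the maximal intervals of linearity. This proves (i).

If moreover $\rho=3$, then $K$ is a nowhere dense subset of the $2$-sphere, obtained by removing infinitely many round discs with disjoint closures. Their diameters tend to zero, so $K$ is a Sierpi\'nski carpet by Whyburn's theorem \cite{Wh}. In particular $K$ has no isolated points, whence $K=K_\Gamma$ and $Z=M$. Being non-empty and $G_N$-invariant, $Z$ accumulates at every point of $\partial\Omega$. So $j$ maps $\overline Z$ homeomorphically onto $K$.

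Now assume (i). Suppose that $r,r'$ are orthogonal simple roots, and let $h$ be ample on $Y$. The class $h+(h\cdot r)r+(h\cdot r')r'=L-tE$ lies in $\cC$, is orthogonal to $r$ and $r'$, and is positive on all other simple roots. Near $L$, the Seshadri function is then the minimum of two distinct linear functions that agree at $L$. On a general line through the corresponding point of $\Omega$ we obtain adjacent linear pieces, a contradiction. So there are no orthogonal roots, and no two mirrors meet in $\HH$.

Suppose finally that $A$ contains an elliptic curve $F$, and put $r=F-E$. By Lemma~\ref{lem:roots}(ii), $\Sph\cap r^\perp$ contains a rational point $f\ne F$, which is nef by Lemma~\ref{lem:roots}(iv). The roots $r+kf$, $k\in\Z$, define equally spaced parallel hyperplanes in $\R^{\rho-1}$. So $P_f$ is a slab, and one of its walls gives a simple root $r'\ne r$ orthogonal to $f$. As $f^\perp$ is negative semidefinite, we have $r\cdot r'=1$, and $r+r'$ is a multiple of $f$. In particular $r'\ne E$, since $r+E=F$. Hence $f\cdot E>0$, so $f=j(L)$ for some $L\in\Omega$. The caps $D_r$ and $D_{r'}$ are tangent at $f$, and a general line through $L$ passes directly from $j^{-1}(D_r)$ into $j^{-1}(D_{r'})$. By \eqref{eq:concave}, $L$ is a common endpoint of two maximal intervals of linearity. This contradiction proves (ii).
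\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Here $A$ is simple and $\rho=3$. Identify $H_1(A,\Z)$ with the maximal order $\cO$ as a left $\cO$-module, so that the complex structure is right multiplication by an element of norm one. Then $N$ consists of the alternating forms $(x,y)\mapsto\operatorname{trd}(\mu x\bar y)$, where $\mu$ has trace zero and lies in the dual lattice $\cO^\sharp$. Such a form has determinant $D^2\operatorname{nrd}(\mu)^2$, so its self-intersection is $\pm2D\operatorname{nrd}(\mu)$.

If $p\nmid D$, then $N\otimes\Z_p$ consists of the $2\times2$ matrices of trace zero and contains $U\otimes\Z_p$. So (C1) fails if $2\nmid D$, and no odd $p\nmid D$ satisfies (C2). If $p\mid D$, then $\cO^\sharp\otimes\Z_p=R\oplus R\pi^{-1}$, where $R/\Z_p$ is unramified quadratic and $\pi^2=p$. For the class $B$ given by $\mu=a+b\pi^{-1}$, where $a+\bar a=0$, the number $\frac12B^2$ is a fixed unit times $b\bar b-pa\bar a$. For odd $p$ it takes every value modulo $p$, so (C2) never holds. For $p=2$ it is even only if $b\in2R$, and then $B\cdot N\subset2\Z$. So (C1) holds exactly when $D$ is even.

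(b) By \cite[Sect.~2]{BS}, the intersection matrices for $\Z[\sqrt e]$ and for $\Z[\frac12+\frac12\sqrt e]$, $e\equiv1\pmod4$, are
$$
\begin{pmatrix}2&0\\0&-2e\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2&1\\1&\frac{1-e}2\end{pmatrix}.
$$
The first satisfies (C1). For the second, the class with coordinates $(x,y)$ has $2B^2=(2x+y)^2-ey^2$. So (C2) holds if and only if $-2$ is a non-square modulo some prime $p\mid e$, that is, $p\equiv5,7\pmod8$. If there is no such prime, then $e\equiv1\pmod8$, and the second basis vector violates (C1).
\end{proof}

\section{Abelian surfaces in positive characteristic}\label{sec:char}

Let the ground field be algebraically closed of characteristic $p>0$. The result from \cite{BS} used in Prop.~\ref{prop:chamber} rests on the smooth Kummer surface. We replace it by an argument that also works for $p=2$, following the approach to nef cones of Bayer--Macr\`\i\ \cite{BM} and Yoshioka \cite{Yo}.

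Write Chern characters on $A$ as $w=(a,B,\chi)$, with the Mukai form $\langle w,w\rangle=B^2-2a\chi$. Let $L$ be ample, $d=L^2$, and $z=-s+iu$ with $s,u>0$. We use the following facts.
\begin{itemize}
\item[(S1)] There are Bridgeland stability conditions $\sigma_z$, depending continuously on $z$, with central charge $\cZ(w)=z\,L\cdot B-\chi-\frac12az^2d$. Stability of an object is an open condition on $z$, and semistability is a closed one. Stable objects satisfy $\langle w,w\rangle\ge0$, and ideal sheaves of finite subschemes are stable for $u\gg0$. See \cite{Br}, and \cite{MYY,Ko} for arbitrary characteristic.
\item[(S2)] Let $X$ be a smooth projective curve, and let $\mathcal I$ on $A\times X$ be a family of $\sigma_z$-stable objects of class $v$. Then the class $w$ of the derived push-forward of $\mathcal I$ to $A$ satisfies $\im(\cZ(w)/\cZ(v))\le0$. This is the positivity lemma \cite[Lemma~3.3]{BM}; see also \cite{BCZ}.
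\end{itemize}

\begin{proposition}\label{prop:charp}
Prop.~\ref{prop:chamber} holds in characteristic $p$.
\end{proposition}

\begin{proof}
Polarized abelian varieties lift to characteristic zero \cite{NO}, and effective classes specialize. So, as before, every root has a non-zero effective multiple, and the ample cone lies in a chamber. It suffices to prove that every rational class $L-tE$ in this chamber is nef. Note that $0<t<\sqrt d$, and that $L-\tau E$ lies in the chamber for $0<\tau\le t$.

Let $v=(1,0,-2)$, so that $\langle v,v\rangle=4$ and $\langle v,w\rangle=2a-\chi$. Put
$$\theta(w)=2B+(\chi+2a)E\in\Lambda,\qquad\tau=\frac{4sd}{4+|z|^2d}.$$
A direct computation gives
\begin{equation}\label{eq:charge}
\begin{aligned}
\theta(w)^2&=4\langle w,w\rangle-\langle v,w\rangle^2,\\
\im\big(\cZ(w)\overline{\cZ(v)}\big)&=\tfrac14u\,(4+|z|^2d)\;(L-\tau E)\cdot\theta(w).
\end{aligned}
\end{equation}
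Fix a rational $s$ close to $2/\sqrt d$. Then there is $u_0>0$ such that $\tau$ runs through $(0,t]$ as $u$ decreases from $\infty$ to $u_0$.

We claim that the ideal sheaves of subschemes of length two remain stable for all $u\ge u_0$. Otherwise one of them is strictly semistable for some such $u$, with stable factors of classes $w_i$. The space $\cZ^{-1}(\R\cZ(v))$ contains $v$ and the negative definite hyperplane $\ker\cZ$, so it has signature $(1,\rho)$. The $w_i$ have non-negative square and lie on the same side of $\ker\cZ$ as $v$. Hence the integers $\langle v,w_i\rangle$ are positive, and their sum is $4$. So some factor $w$ has $k=\langle v,w\rangle\in\{1,2\}$. The index inequality $4\langle w,w\rangle\le k^2$ forces the even number $\langle w,w\rangle$ to vanish. The class $\theta(w)/k$ is integral, and by \eqref{eq:charge} it is a root orthogonal to $L-\tau E$. This contradiction proves the claim.

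Let $C\subset A$ be an irreducible curve and $m=\mult_0C$. Let $\varphi:X\to A$ be the normalization of a component of the preimage of $C$ under multiplication by two, and let $n$ be the degree of $2\varphi:X\to C$. Then $4\varphi_*X\equiv nC$. The graphs of $\varphi$ and $-\varphi$ meet in the scheme $(2\varphi)^{-1}(0)$, of length $nm$, and their union is flat of degree two over $X$. The push-forward of its ideal sheaf has class
$$w=\big(\chi(\cO_X),\,-2\varphi_*X,\,nm-2\chi(\cO_X)\big),$$
so that $\theta(w)=-n(C-mE)$. Now (S2) and \eqref{eq:charge} at $u=u_0$ give $(L-tE)\cdot(C-mE)\ge0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
With Prop.~\ref{prop:charp} in place of Prop.~\ref{prop:chamber}, the proofs of Theorems~\ref{thm:main}--\ref{thm:broken} apply unchanged, since $\rho\le6$. There is one new case at the end of Sect.~\ref{sec:exceptional}: the lattice $T=\Hom(F,F')$ has rank four and determinant $p^2$ when $F$ and $F'$ are supersingular. If its covering radius is at most one, then its covolume $p$ is at most the volume $\pi^2/2<5$ of the unit ball. For $p=2$ and $p=3$ there is a unique supersingular elliptic curve, and $T$ is the root lattice $D_4$ or $A_2\oplus A_2$, respectively. Their covering radii are $1$ and $\sqrt{4/3}$ \cite[Ch.~4]{CS}. So there is exactly one further exception, and it occurs for $p=2$.
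\end{proof}

\end{document}
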